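\documentclass{amsart}
\usepackage{amsfonts,amsthm,amsmath,amssymb}
\usepackage[a4paper]{geometry}

\numberwithin{equation}{subsection}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}
\newtheorem{para}[equation]{}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\K}{\mathbb K}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\tX}{\widetilde X}
\newcommand{\tZ}{\widetilde Z}
\newcommand{\tR}{\widetilde R}
\newcommand{\eca}{\mathrm{ECa}}
\newcommand{\pic}{\mathrm{Pic}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\bs}{\mathbf s}
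\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ch}{char}

\title[The image of the Abel map]{The dimension of the image of the Abel map for arbitrary normal surface singularities and non-reduced curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\keywords{normal surface singularities, non-reduced curves, Abel map, effective Cartier divisors, Brill--Noether theory, positive characteristic, vector bundles}
\subjclass[2020]{Primary 32S25, 14J17; Secondary 14H51, 14H60, 14G17}

\begin{abstract}
Let $Z$ be an effective cycle on a resolution of a complex normal surface singularity with rational homology sphere link. Nagy and N\'emethi expressed the dimension of the image of the Abel map of $Z$ as a minimum over the subcycles of $Z$. We prove their formula for every link, and its twisted version for every twisting line bundle. Both hold on any generically planar projective curve in characteristic zero.

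In characteristic $p$ the formula fails, for every $p$, already for Brieskorn singularities. We prove a sharp lower bound instead. It shows that the formula is correct up to a factor $2$, and exact if the multiplicities are at most $3$. This leads to the classification of the transversal types of curves for which the formula always holds.

Finally, we show that all hypotheses can be dropped if line bundles are replaced by vector bundles whose rank exceeds an explicit bound. The formula then holds for every coherent sheaf on every projective Cohen--Macaulay curve, in every characteristic.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
Let $(X,o)$ be a normal surface singularity, $\tX$ a resolution with irreducible exceptional curves $E_v$, and $Z=\sum_v r_vE_v$ an effective cycle. Choose a Chern class $l'$ such that all the degrees $a_v=(l',E_v)$ are non-negative. The effective Cartier divisors of class $l'$ on $Z$ form a smooth variety $\eca^{l'}(Z)$ of dimension $(l',Z)$. The Abel map $c^{l'}(Z):\eca^{l'}(Z)\to\pic^{l'}(Z)$ sends $D$ to $\cO_Z(D)$; see \cite{NNI}. We write $d_Z(l')$ for the dimension of its image.

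For a smooth curve of genus $g$ and divisors of degree $a$ the corresponding number is $\min\{a,g\}$. For exceptional cycles it was found by Nagy and N\'emethi. The closed form of their main theorem \cite[\S4.1]{NN} is
\begin{equation}\label{F1}
d_Z(l')=\bar d_Z(l'),\quad\text{where}\quad
\bar d_Z(l'):=\min_{0\le Z_1\le Z}\{(l',Z_1)+h^1(\cO_Z)-h^1(\cO_{Z_1})\}.
\end{equation}
It is the case $\cL_0=\cO_Z$ of their twisted formula \cite[\S8.2]{NN}: for generic $D\in\eca^{l'}(Z)$,
\begin{equation}\label{F2}
h^1(Z,\cL_0(D))=\max_{0\le Z_1\le Z}\{h^1(Z_1,\cL_0)-(l',Z_1)\}.
\end{equation}
These results have three hypotheses: the ground field is $\C$, the link is a rational homology sphere, and the line bundle $\cL_0$ has no fixed components. Nagy later studied relative Abel maps \cite{N1}, natural line bundles on generic singularities \cite{N2}, and the class of the image \cite{N3}, always over $\C$ and for rational homology sphere links.

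Both formulae make sense over any algebraically closed field $k$ and for any \emph{curve} $Z$, by which we mean a projective scheme of pure dimension one without embedded points. Then $Z_1$ runs over the subcurves. Our aim is to find the range in which the formulae are true, and what replaces them outside it.

We say that $Z$ has \emph{transversal type} $A$ along a component if it is generically the product of that component with $\Spec A$, where $A$ is a local Artin $k$--algebra. We call $Z$ \emph{generically planar} if it has a type $k[y]/(y^{r_v})$ along each component $E_v$. Every cycle on a resolution of a normal surface singularity is of this kind. (In the analytic case, recall that a compact complex space of dimension one is projective.)

\subsection{Characteristic zero}
Here the hypotheses on the link and on $\cL_0$ can be removed.

\begin{main}\label{A}
Let $\ch k=0$ and let $Z$ be generically planar. Then \eqref{F1} holds, and \eqref{F2} holds for every line bundle $\cL_0$. Moreover, for every irreducible subvariety $W\subset\pic(Z)$, with image $W|_{Z_1}$ in $\pic(Z_1)$,
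\begin{equation}\label{FW}
\dim\big(W\otimes\im c^{l'}(Z)\big)=\min_{0\le Z_1\le Z}\{\dim W|_{Z_1}+(l',Z_1)+h^1(\cO_Z)-h^1(\cO_{Z_1})\}.
\end{equation}
\end{main}

We also sharpen the Structure Theorem of \cite[\S4.2]{NN}. The largest cycle realizing the minimum in \eqref{F1} cuts out the base scheme of a generic bundle in the image. The smallest one determines the families of translations which do not enlarge the dimension of the image. See Theorem \ref{th:structure}.

\subsection{Positive characteristic}
The hypothesis on the characteristic is essential. For every prime $p$, formula \eqref{F1} fails for a Brieskorn singularity in characteristic $p$ whose exceptional curve is a tree of rational curves (subsection \ref{ss:Brieskorn}). The failure is limited, however. Set
\[
\nu(r):=\min\{r,\lceil r/2\rceil+1\},\qquad \nu\Big(\sum n_vE_v\Big):=\sum\nu(n_v)E_v .
\]

\begin{main}\label{B}
Let $Z$ be generically planar, in any characteristic. Then
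\[
\min_{0\le Z_1\le Z}\{(l',\nu(Z_1))+h^1(\cO_Z)-h^1(\cO_{Z_1})\}\ \le\ d_Z(l')\ \le\ \bar d_Z(l').
\]
In particular $d_Z(l')\ge\frac12\bar d_Z(l')$, and \eqref{F1} holds if $r_v\le3$ whenever $a_v>0$.

The function $\nu$ is optimal. In every positive characteristic and for every $r\ge4$, there is an irreducible curve of type $k[y]/(y^r)$ with $d_Z(l')=\nu(r)$ and $\bar d_Z(l')=r$ for the class $l'$ of degree one.
\end{main}

\subsection{The range of the formulae}
Together with further examples, these theorems give a classification.

\begin{main}\label{C}
Fix a local Artin $k$--algebra $A$, and consider all curves having transversal type $A$ along each component.

(a) Formula \eqref{F1} holds for all these curves and all $l'$ if and only if $A\simeq k[y]/(y^r)$, where $r\le3$ if $\ch k>0$.

(b) Formula \eqref{F2} holds for all these curves, all $l'$ and all $\cL_0$ if and only if $A\simeq k[y]/(y^r)$, where $r=1$ if $\ch k>0$.
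\end{main}

Without planarity even the ratio $\bar d_Z(l')/d_Z(l')$ is unbounded, in every characteristic (Example \ref{ex:ratio}).

\subsection{Generalization}\label{ss:introN}
Nevertheless, there is a form of the theorem which needs no hypothesis. Call a vector bundle $\cE$ of rank $N$ \emph{effective} if some map $\cO_Z^N\to\cE$ is an isomorphism at all generic points. For $N=1$ these are the bundles in the images of the Abel maps. For a coherent sheaf $\cF$, let $\ell_v(\cF)$ be its length at the generic point of $E_v$, and put $(l',\cF):=\sum a_v\ell_v(\cF)$. Define
\[
h_N(\cF,l'):=\min_{\cE}h^1(\cF\otimes\cE),\qquad
\mu_N(\cF,l'):=\max_{\cQ}\{N\,h^1(\cQ)-(l',\cQ)\}.
\]
Here $\cE$ runs over the effective bundles of rank $N$ and class $l'$, and $\cQ$ over the quotient sheaves of $\cF$. In this notation \eqref{F2} says that $h_1(\cL_0,l')=\mu_1(\cL_0,l')$.

\begin{main}\label{D}
Let $\cF$ be any coherent sheaf on any curve, in any characteristic, and set $C(\cF):=\frac14h^1(\cF)^2\max_v\ell_v(\cF)$.

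(a) For all $N$ and $l'$ one has $0\le h_N(\cF,l')-\mu_N(\cF,l')\le C(\cF)$.

(b) For all $N>C(\cF)$ and all $l'$ one has $h_N(\cF,Nl')=N\mu_1(\cF,l')$.

(c) If $\ch k=0$, the curve is generically planar and $\cF$ is a line bundle, then $h_N(\cF,l')=\mu_N(\cF,l')$ for all $N$ and $l'$.
\end{main}

We do not claim that the constant $C(\cF)$ is optimal.

\subsection{Methods}
We use no blow ups. The basic tool is Lemma \ref{lem:tech}, in which forms vanishing on generic arcs are differentiated with respect to the coefficients of the arcs. Its characteristic zero part is akin to the theorem of Ciliberto and Miranda on general curvilinear schemes \cite{CM}, and it takes the place of the lemma on moving zeros in \cite[\S9]{NN}. For Theorem \ref{B} we also differentiate the sections of $\cO_Z(D)$ and let them act on forms.

Theorem \ref{D} is in the spirit of Faltings' criterion for semistability \cite{Fa}. Its dimension count follows an idea of Schofield and Crawley-Boevey for quivers \cite{Sch,CB}. Its divisibility step is an analogue of the regularity lemma of \cite{IQS}.

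\section{Preliminaries}

\subsection{Notations regarding curves}\label{ss:not}
Let $Z$ be a curve with reduced components $E_v$ and generic points $\eta_v$, and set $r_v=\ell_v(\cO_Z)$. We write $0\le Z_1\le Z$ if $Z_1$ is a closed subscheme which is a curve or is empty. A class $l'$ is a collection of integers $a_v\ge0$, and $(l',Z_1):=(l',\cO_{Z_1})$. A vector bundle $\cE$ has class $l'$ if $\deg\cE|_{E_v}=a_v$ for all $v$. If its rank is $N$, the Riemann--Roch theorem gives
\begin{equation}\label{eq:RR}
\chi(\cF\otimes\cE)=N\chi(\cF)+(l',\cF).
\end{equation}

We choose smooth affine dense open sets $B_v\subset E_v$, disjoint from the other components and carrying an \'etale coordinate $x$. We shrink them when convenient. Let $Z_v$ be the open subscheme of $Z$ supported on $B_v$. As $B_v$ is smooth and $Z_v$ is affine, there is a retraction $\pi_v:Z_v\to B_v$. Transversal type $A$ means that one can arrange $Z_v\simeq B_v\times\Spec A$.

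If the maximal ideal of $\cO_{Z,\eta_v}$ has a single generator $y$, then $\pi_v$ and $y$ show that the type is $k[y]/(y^{r_v})$. This applies to cycles on smooth surfaces. The subcurves of a generically planar curve correspond to the cycles $\sum n_vE_v$ with $0\le n_v\le r_v$.

\subsection{The Abel map}\label{ss:Abel}
For the following standard facts see \cite[Ch.~8]{BLR}, \cite{Kl}, and compare \cite[\S3]{NNI}. The space $\eca^{l'}(Z)$ is open in a Hilbert scheme. Since $H^1(\cO_D(D))=0$, it is smooth of pure dimension $(l',Z)$. The Picard scheme is smooth, and the tangent map of $c^{l'}(Z)$ is the connecting homomorphism $H^0(\cO_D(D))\to H^1(\cO_Z)$.

The fibre through $D$ is the set of orbits of a free action of $H^0(\cO_Z)^*$ on an open subset of $H^0(\cO_Z(D))$. So it is irreducible of dimension $h^0(\cO_Z(D))-h^0(\cO_Z)$. By \eqref{eq:RR}, in any characteristic,
\begin{equation}\label{eq:d}
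d_Z(l')=h^1(\cO_Z)-\min_D h^1(\cO_Z(D)).
\end{equation}

Suppose that $Z$ has a transversal type $A_v$ along each $E_v$. An \emph{arc} on $E_v$ is a morphism $\phi:\Spec A_v\to B_v$. Its graph is a Cartier divisor with local equation $x-\phi^*x$.

The sums of disjoint graphs, $a_v$ of them on each $E_v$, are dense in $\eca^{l'}(Z)$. Indeed, deforming a local equation $f$ to $f+t$ moves a divisor off any given point, so the divisors supported in $\bigsqcup B_v$ are dense. By Weierstrass preparation, those which induce a fixed divisor on $\bigsqcup B_v$ depend on $\sum a_v(r_v-1)$ parameters. Hence those which induce a non-reduced divisor form a set of dimension less than $(l',Z)$. In particular $\eca^{l'}(Z)$ is irreducible, and \eqref{F1} is the case $\cL_0=\cO_Z$ of \eqref{F2}.

\subsection{Review of duality}\label{ss:dual}
Let $\omega_Z$ be the dualizing sheaf. Set $\cF^\vee:=\mathcal Hom(\cF,\omega_Z)$ and
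\[
\Omega(\cF):=H^0(\cF^\vee)=H^1(\cF)^*.
\]
We call the elements of this space forms. For a subspace $U\subset\Omega(\cF)$, let $\ell_v(U)$ be the length of the submodule of $\cF^\vee_{\eta_v}$ generated by $U$, and put $(l',U):=\sum a_v\ell_v(U)$.

In the definition of $\mu_N$ one may restrict to pure quotients, that is, to quotients without non-zero sections of finite support. The pure quotients of a line bundle are its restrictions to subcurves.

\begin{lemma}\label{lem:easy}
One has $h_N(\cF,l')\ge\mu_N(\cF,l')=\max_{U\subset\Omega(\cF)}\{N\dim U-(l',U)\}$. In particular $d_Z(l')\le\bar d_Z(l')$.
\end{lemma}
\begin{proof}
Let $\cQ$ be a pure quotient and let $\cE$ be effective. Then $\cQ^N\to\cQ\otimes\cE$ is injective, and its cokernel has length $(l',\cQ)$ by \eqref{eq:RR}. Therefore $h^1(\cF\otimes\cE)\ge h^1(\cQ\otimes\cE)\ge Nh^1(\cQ)-(l',\cQ)$.

At $\eta_v$ the functor ${}^\vee$ is Matlis duality, so it preserves lengths. Given $\cQ$, the space $U=\Omega(\cQ)$ has dimension $h^1(\cQ)$, and $\ell_v(U)\le\ell_v(\cQ)$. Given $U$, the image $\cQ$ of $\cF\to\omega_Z\otimes U^*$ has $h^1(\cQ)\ge\dim U$ and $\ell_v(\cQ)=\ell_v(U)$. This proves the equality. The last assertion follows from \eqref{eq:d}.
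\end{proof}

\begin{para}\label{p:dual}
Let $\cL_0$ be a line bundle and $V\subset\Omega(\cL_0)$ a subspace. We write $V(-D)$ for the kernel of the restriction $V\to H^0(\cL_0^\vee|_D)$, and $V_{Z_1}:=V\cap\Omega(\cL_0|_{Z_1})$. If $V=\Omega(\cL_0)$, these spaces are dual to $H^1(Z,\cL_0(D))$ and $H^1(Z_1,\cL_0)$.

The residue pairing between $H^0(\cL_0(D)|_D)$ and $H^0(\cL_0^\vee|_D)$ is perfect and compatible with multiplication by $\cO_D$. Under it, the connecting map $H^0(\cL_0(D)|_D)\to H^1(\cL_0)$ is the transpose of the restriction of forms. Hence \emph{the restrictions to $D$ of $H^0(\cL_0(D))$ and of $\Omega(\cL_0)$ are each other's annihilators}.

Along a component of type $A$ we may identify $\cL_0^\vee|_{Z_v}$ with $A^*\otimes\cO_{B_v}$, where $A^*$ is the $k$--dual of $A$. Restriction to the graph of $\phi$ is then the evaluation $w\mapsto w(\phi)\in A^*$. In the planar case $A^*\simeq A$. There, for $Z_1=\sum n_vE_v$, the space $V_{Z_1}$ consists of the forms divisible by $y^{r_v-n_v}$ on $Z_v$ for every $v$.
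\end{para}

\subsection{Generic arcs}\label{ss:arcs}
Consider a finite dimensional $k$--vector space $V$ and finitely many linear maps
\[
\rho_i:V\to k[B_i][y]/(y^{r_i}),
\]
where each $B_i$ is a smooth irreducible affine variety with \'etale coordinates. The arcs $\Spec k[y]/(y^{r_i})\to B_i$ form a smooth irreducible variety $P_i$. Let $\K$ be the function field of $\prod P_i$, and let $\phi_i$ be the generic arc in $B_i$, defined over $\K$.

For a coordinate $x$ of $B_i$ write $\phi_i^*x=\sum_{j<r_i}c_{ij}y^j$. The $c_{ij}$ are \'etale coordinates on $\prod P_i$, and we put $\partial_{ij}:=\partial/\partial c_{ij}$. (If $\dim B_i>1$, the statements below apply to each coordinate $x$, whose index is suppressed.) These derivations act on $V_\K=V\otimes\K$ and on $T_i:=\K[y]/(y^{r_i})$ through the coefficients. Set
\[
\ev_i(w):=\phi_i^*(\rho_iw),\qquad \theta_i(w):=\phi_i^*(\partial\rho_iw/\partial x),\qquad
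\ev:=(\ev_i):V_\K\to T:=\textstyle\bigoplus T_i .
\]
Let $K$ and $J$ be the kernel and the image of $\ev$. For a tuple $\bs=(s_i)$ with $0\le s_i\le r_i$, put
\[
T(\bs):=\textstyle\bigoplus y^{s_i}T_i,\qquad V(\bs):=\{w\in V:\ \rho_iw\in(y^{s_i})\text{ for all }i\}.
\]
There is a smallest tuple $\sigma$ with $T(\sigma)\subset J$. We set $K^+:=\ev^{-1}(T(\sigma))$.

\begin{lemma}\label{lem:tech}
(a) In any characteristic, $\theta_i(K^+)\subset y^{\sigma_i}T_i$ and $\partial_{ij}K^+\subset K^+$ for all $i,j$.

(b) If $\ch k=0$, then $K^+=V(\sigma)_\K$. Hence $\dim K=\dim V(\sigma)-\sum_i(r_i-\sigma_i)$.
\end{lemma}

The proof is given in section \ref{s:app}.

\begin{para}\label{p:setup}
Let $Z$ be generically planar and $V\subset\Omega(\cL_0)$. We use the above notation for the family which contains, for every $v$, $a_v$ copies of the restriction $V\to k[B_v][y]/(y^{r_v})$. The graphs $D_i$ of the $\phi_i$ add up to a divisor $D$ on $Z_\K$, and $K=V_\K(-D)$. Any rank computed for this divisor is also the rank for a generic $k$--point of $\eca^{l'}(Z)$. By symmetry, $\sigma_i$ depends only on the component $E_v$ carrying the $i$-th arc. We denote it by $\sigma_v$, and put $\sigma_v=0$ if $a_v=0$.

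If $V=\Omega(\cL_0)$, then by \ref{p:dual} the sections of $\cL_0(D)$ restrict on $D$ to $J^\perp$. The annihilator of the $\cO_D$--module generated by $J^\perp$ is the largest submodule contained in $J$, which is $T(\sigma)$. Thus, in local trivializations,
\begin{equation}\label{eq:polar}
H^0(Z_\K,\cL_0(D))\ \text{ generates on $D_i$ the ideal }\ (y^{r_i-\sigma_i}).
\end{equation}
\end{para}

\begin{para}\label{p:Y}
{\bf The cohomology cycle.} Since $V_{Z_1}\cap V_{Z_2}=V_{\min\{Z_1,Z_2\}}$, there is a smallest cycle $Y\le Z$ with $K\subset(V_Y)_\K$. The generic arcs of $Z$ restrict to generic arcs of $Y$. A form in $V_Y$ vanishes on $D$ if and only if it vanishes on $D\cap Y$ as a form on $Y$. So replacing $(Z,V)$ by $(Y,V_Y)$ preserves $K$, up to extension of scalars. After this replacement, for every $i$ the space $K$ contains a form $w$ with $\rho_iw\notin(y)$.
\end{para}

\section{The computation of $\dim\im(c^{l'}(Z))$ in characteristic zero}

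\subsection{}
In this section $\ch k=0$ and $Z$ is generically planar. We prove \eqref{F2} for an arbitrary space of forms.

\begin{theorem}\label{th:V}
Let $\cL_0$ be any line bundle and $V\subset\Omega(\cL_0)$ any subspace. For generic $D\in\eca^{l'}(Z)$,
\[
\dim V(-D)=\max_{0\le Z_1\le Z}\{\dim V_{Z_1}-(l',Z_1)\}.
\]
Among the cycles realizing the maximum, $C_{max}:=Z-\sum\sigma_vE_v$ is the largest and $C_{min}:=Y$ is the smallest.
\end{theorem}
\begin{proof}
Write $Z_1=Z-\sum s_vE_v$, and let $\bs$ be the corresponding tuple. Then $\ev$ maps $(V_{Z_1})_\K$ into $T(\bs)$, which has dimension $(l',Z_1)$. So $\dim K\ge\dim V_{Z_1}-(l',Z_1)$. Equality forces $K\subset(V_{Z_1})_\K$ and $T(\bs)\subset J$, that is, $Y\le Z_1\le C_{max}$. Since $V_{C_{max}}=V(\sigma)$, Lemma \ref{lem:tech}(b) gives equality for $C_{max}$.

The same result applied to $(Y,V_Y)$ gives a cycle $Z_1\le Y$ for which equality holds. By the first paragraph this cycle is $Y$.
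\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
The choice $V=\Omega(\cL_0)$ gives \eqref{F2}, hence also \eqref{F1}.

For \eqref{FW}, let $H\subset H^1(\cO_Z)$ be the tangent space of $W$ at a generic point, translated to the origin. Take $V=H^\perp\subset\Omega(\cO_Z)$. By generic smoothness, the left hand side of \eqref{FW} is the dimension of $H+\im T_Dc^{l'}(Z)$ for generic $D$. The annihilator of this space is $V(-D)$. Similarly, $V_{Z_1}$ is the annihilator of the image of $H$ in $H^1(\cO_{Z_1})$, so $\dim V_{Z_1}=h^1(\cO_{Z_1})-\dim W|_{Z_1}$. Now apply Theorem \ref{th:V}.
\end{proof}

\begin{example}
Let $Z$ and $l$ be exceptional cycles, and let $\cL$ be generic in $\im c^{l'}(Z)$. In \cite[\S5.3]{NN} the number $h^1(Z,\cL(l))$ is bounded from below for $l>0$. The twisted formula of that paper does not apply, because $\cO_Z(l)$ has fixed components. Theorem \ref{A} gives the exact value
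\[
h^1(Z,\cL(l))=\max_{0\le Z_1\le Z}\{h^1(\cO_{Z_1}(l))-(l',Z_1)\}.
\]
\end{example}

\subsection{Structure theorem for the Abel map}
Take $V=\Omega(\cO_Z)$. Then $C_{min}$ and $C_{max}$ are the extreme cycles realizing the minimum in \eqref{F1}. For rational homology sphere links they were introduced in \cite[\S4.2]{NN}.

\begin{theorem}\label{th:structure}
(a) For generic $D\in\eca^{l'}(Z)$, the base scheme of $\cO_Z(D)$ is $D\cap C_{max}$.

(b) An irreducible subvariety $W\subset\pic(Z)$ satisfies $\dim(W\otimes\im c^{l'}(Z))=d_Z(l')$ if and only if $W|_{C_{min}}$ is a point.
\end{theorem}
\begin{proof}
(a) The base scheme lies in $D$, so it is given by \eqref{eq:polar}. That statement passes to generic $k$--points, since the inclusions $T(\bs)\subset J$ are rank conditions.

(b) By \eqref{FW}, equality holds if and only if $W|_{Z_1}$ is a point for some $Z_1$ realizing the minimum in \eqref{F1}. The cycle $C_{min}$ is the smallest such $Z_1$.
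\end{proof}

\section{The case of positive characteristic}

\subsection{The lower bound}
We prove the inequalities of Theorem \ref{B}; their sharpness is shown in Example \ref{ex:sharp}. The notation is that of \ref{p:setup}, and the characteristic is arbitrary.

\begin{lemma}\label{lem:half}
Fix $i$, and assume that $K$ contains a form $w$ with $\rho_iw\notin(y)$.

(a) The space $J\cap T_i$ contains a unit of $T_i$.

(b) If $V=\Omega(\cO_Z)$, then $\dim(J\cap T_i)\ge\nu(r_i)$.
\end{lemma}
\begin{proof}
Let $\K'\subset\K$ be the function field of $\prod_{m\ne i}P_m$. Let $V'\subset V\otimes\K'$ be the common kernel of the maps $\ev_m$, $m\ne i$, and put $V'_\K=V'\otimes_{\K'}\K$. Then $J\cap T_i=\ev_i(V'_\K)$. Its dimension $\varrho$ is the generic rank of a matrix of regular functions on $P_i\times\Spec\K'$. In particular:

\smallskip
$(\dagger)$ \ $\varrho$ is at least the rank of the evaluation of $V'$ on any arc defined over an extension of $\K'$.
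\smallskip

(a) Since $w\in V'_\K$, some $w'\in V'$ has $\rho_iw'\notin(y)$. Its reduction modulo $y$ is a non-zero function on $B_i\times\Spec\K'$, so it is non-zero at the generic point. Thus $\ev_i(w')$ is a unit.

(b) Write $r=r_i$, $s=\sigma_i$ and $e=r-s$. If $s=0$ then $\varrho=r$. Assume that $s>0$, so that $\varrho<r$. The space $J\cap T_i$ contains $(y^s)$ and a unit, hence $\varrho\ge e+1$. We will show that $\varrho\ge s+1$. Adding the two inequalities gives $2\varrho\ge r+2$, as required.

Let $f_m=x-\phi_m^*x$ be the local equation of $D_m$. By \eqref{eq:polar} there is a meromorphic function $g\in H^0(Z_\K,\cO(D))$ such that $(f_ig)|_{D_i}$ generates $(y^e)$. Also $(f_mg)|_{D_m}\in(y^{r_m-\sigma_m})$ for every $m$. We claim:

\smallskip
$(\ddagger)$ \ if $u\in K^+$, then $gu\in V_\K$; if moreover $u$ vanishes on $D_m$, then so does $gu$.
\smallskip

\noindent Indeed, $u|_{D_m}\in(y^{\sigma_m})$ for all $m$. So $f_mgu$ vanishes on $D_m$, and $gu$ is a regular form. If locally $u=f_mu'$, then $u'|_{D_m}=\theta_m(u)$, which lies in $(y^{\sigma_m})$ by Lemma \ref{lem:tech}(a). Hence $gu=(f_mg)u'$ vanishes on $D_m$.

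The derivations $\partial_{ij}$ act on meromorphic functions and forms on $Z_\K$ through $\K$, and they preserve $V'_\K$. By Lemma \ref{lem:tech}(a), both $w$ and $\partial_{ij}w$ lie in $K^+\cap V'_\K$. So $(\ddagger)$ gives
\[
(\partial_{ij}g)\,w=\partial_{ij}(gw)-g\,\partial_{ij}w\in V'_\K\qquad(0\le j<r).
\]

Write $f=f_i$. The completed local ring of $Z_\K$ at the support of $D_i$ is $\K[[f]][y]/(y^r)$. The natural map $k[B_i]\to\K((f))[y]/(y^r)$ is an arc over the field $\K((f))$, and evaluation on this arc is expansion in powers of $f$. The expansion of $w$ is a unit of $\K((f))[y]/(y^r)$. So, by $(\dagger)$, $\varrho$ is at least the dimension of the $\K((f))$--span of $1$ and the elements $f^2\partial_{ij}g$.

Write $g=h/f$. Since $\partial_{ij}f=-y^j$, we have
\[
f^2\partial_{ij}g=y^jh+f\,\partial_{ij}h\in\K[[f]][y]/(y^r).
\]
Modulo $f$ these elements span the ideal $(y^e)$, which has dimension $s$. Therefore $\varrho\ge\dim(\K+(y^e))=\min\{r,s+1\}$. As $\varrho<r$, this gives $\varrho\ge s+1$.
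\end{proof}

\begin{proof}[Proof of the inequalities in Theorem \ref{B}]
The upper bound is in Lemma \ref{lem:easy}. Take $V=\Omega(\cO_Z)$ and let $Y$ be as in \ref{p:Y}, so that $V_Y=\Omega(\cO_Y)$. On $Y$, Lemma \ref{lem:half}(b) applies to every arc. Since $J\supset\bigoplus_i(J\cap T_i)$, we get $h^1(\cO_Y)-\dim K\ge(l',\nu(Y))$. By \eqref{eq:d},
\[
d_Z(l')=h^1(\cO_Z)-\dim K\ge(l',\nu(Y))+h^1(\cO_Z)-h^1(\cO_Y).\qedhere
\]
\end{proof}

\begin{remark}\label{rem:reduced}
Let $Z$ be reduced and $V=\Omega(\cL_0)$. After passing to $Y$, Lemma \ref{lem:half}(a) gives $J=T$, so $\dim K=h^1(Y,\cL_0)-(l',Y)$. Thus \eqref{F2} holds for reduced curves in every characteristic. This case is essentially Rado's theorem on independent transversals \cite{Ra}.
\end{remark}

\subsection{Example. Brieskorn singularities}\label{ss:Brieskorn}
Let $\ch k=p>0$. Choose $b\ge2p+2$ and $c>pb$ such that $2p,b,c$ are pairwise coprime, and set
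\[
X=\{z_1^{2p}-z_2^b=z_3^c\}.
\]
The singularity is isolated, hence normal. It is weighted homogeneous, and its $\mathrm{Proj}$ is a rational curve with coordinate $z_2^b/z_3^c$. So the exceptional curve of any good resolution is a tree of rational curves, cf.\ \cite{De}.

Choose integers $\alpha,\beta$ with $\alpha b+2p\beta=1$. The substitution
\[
z_1=y^bu^\beta,\qquad z_2=y^{2p}u^{-\alpha},\qquad z_3=xy^2\qquad(xu\ne0)
\]
is birational, and it turns the equation into $u-1=x^cy^{2c-2pb}u^{\alpha b}$. The curve $E_0=\{y=0,\ u=1\}$ is contracted to the origin, and $x,y$ are \'etale coordinates along it. Let $\tX$ be a good resolution on which $E_0$ appears. Let $l'$ have degree one on $E_0$ and degree zero on the other components.

Consider the Gorenstein form $\omega=dz_1\wedge dz_2/z_3^{c-1}$. We have $d\log z_1\wedge d\log z_2=-d\log y\wedge d\log u$, and $dy\wedge du$ has order $2c-2pb$ along $E_0$. Hence $\omega$ has a pole along $E_0$ of order
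\[
M=2pb-2p-b-1\ge2p+2.
\]
Let $Z$ be any cycle with full support which dominates the polar cycle of $\omega$. The vanishing $H^1(\omega_{\tX})=0$ holds for surfaces in every characteristic \cite[Theorem 2.3]{Li}. Therefore $\Omega(\cO_Z)=\cO_{X,o}\,\omega/H^0(\omega_{\tX})$.

Let $\mathfrak h(m)$ be the colength in $\cO_{X,o}$ of the ideal of functions of order at least $m$ along $E_0$. In \eqref{F1} we may take $Z_1=Z$ away from $E_0$, so
\[
\bar d_Z(l')=\min_{0\le m\le M}\{M-m+\mathfrak h(m)\}.
\]
The function $z_3^j$ has leading term $x^jy^{2j}$. For $j\ge p$, the function $z_2z_3^{j-p}$ has leading term $x^{j-p}y^{2j}$. Thus $\mathfrak h(m)\ge2\lceil m/2\rceil-p\ge m-p$, and $\bar d_Z(l')\ge M-p$.

On the other hand, by \eqref{eq:d}, $d_Z(l')$ is the dimension of the image of $\cO_{X,o}$ in $k[y]/(y^M)$ under a generic substitution $x=c_0+c_1y+\cdots$. Modulo $y^{2p+2}$ we have $z_1\equiv0$, $z_2\equiv y^{2p}$ and, \emph{because the characteristic is $p$}, $z_3^p\equiv c_0^py^{2p}$. So the image in $k[y]/(y^{2p+2})$ is spanned by $1,z_3,\dots,z_3^p$, and it has codimension $p+1$. Consequently
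\[
d_Z(l')\le M-p-1<\bar d_Z(l').
\]

\section{Examples. The sharpness of the hypotheses}

\subsection{Curves with prescribed forms}
We use the classical pinching construction, cf.\ \cite[Ch.~IV]{Se}. Let $\tZ$ be the disjoint union of $\gamma$ copies of $\PP^1\times\Spec A$, with affine coordinate $x$, and set $t=1/x$. Let $\tR$ be the product of the local rings at the points $x=\infty$.

Write $A^*[x]_{<q}$ for the polynomials of degree less than $q$ with coefficients in $A^*$. We identify an element $w$ of $(A^*[x]_{<q})^\gamma$ with the form $w\,dx$ on $\tZ$. The sum of the residues makes this space dual to $t\tR/t^{q+1}\tR$. For a subspace $V\subset(A^*[x]_{<q})^\gamma$, let $V^\perp$ be its annihilator in $t\tR$.

\begin{lemma}\label{lem:pinch}
If $V^\perp$ is closed under multiplication, then there is a connected curve $Z$, isomorphic to $\tZ$ away from $x=\infty$, with $\Omega(\cO_Z)=V$. The hypothesis holds if $V\supset(I^\perp[x]_{<q})^\gamma$ for an ideal $I\subset A$ with $I^2=0$.
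\end{lemma}
\begin{proof}
The subring $R=k+V^\perp$ of $\tR$ is local and contains $t^{q+1}\tR$. Let $Z$ be obtained from $\tZ$ by replacing the points at infinity by a single point with local ring $R$. We have $H^0(\cO_{\tZ})=A^\gamma$ and $H^1(\cO_{\tZ})=0$. So the inclusion of $\cO_{\tZ}(-(q+1)\infty)$ in $\cO_Z$ induces on $H^1$ the projection $t\tR/t^{q+1}\tR\to t\tR/V^\perp$. Dualizing gives $\Omega(\cO_Z)=V$.

In the situation of the last sentence, $V^\perp\subset I\tR+t^{q+1}\tR$. Hence all products lie in $t^{q+1}\tR\subset V^\perp$.
\end{proof}

\begin{remark}\label{rem:thick}
Let $A'\to A$ be surjective, and view $V$ in $(A'^*[x]_{<q})^\gamma$. The new annihilator is the preimage of the old one, so it is again closed under multiplication. This gives a curve of type $A'$ with the same forms. The generic ranks of evaluation and the lengths $\ell_v(U)$ do not change. By Lemma \ref{lem:easy}, each counterexample below therefore gives one of type $A'$.
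\end{remark}

\subsection{The examples}
In all of them $l'$ has degree one on each component.

\begin{example}\label{ex:sharp}
{\bf (Sharpness of Theorem \ref{B})} Let $\ch k=p$, $\gamma=1$ and $A=k[y]/(y^r)\simeq A^*$ with $r\ge4$. Set $h=\lfloor r/2\rfloor$, and let $Q\ge h$ be a power of $p$. The ideal $I=(y^{r-h})$ has square zero, and $I^\perp=(y^h)$. Take
\[
V=\langle1,x^Q,\dots,x^{(r-1)Q}\rangle\oplus(y^h)[x]_{<rQ}.
\]
On any arc, $x^Q$ is constant modulo $y^h$. So the image of the evaluation is $k+(y^h)$, and $d_Z(l')=r-h+1=\nu(r)$. Every $Z_1<Z$ has $h^1(\cO_Z)-h^1(\cO_{Z_1})\ge r$, hence $\bar d_Z(l')=r$. This completes the proof of Theorem \ref{B}.
\end{example}

\begin{example}\label{ex:twist}
{\bf (The twisted formula in characteristic $p$)} Let $\gamma=1$, $A=k[y]/(y^2)\simeq A^*$ and $V=A[x]_{<p}\oplus\langle x^p,x^{2p}\rangle$. Then $t^{2p+2}\tR\subset V^\perp\subset t^{p+1}\tR$, so Lemma \ref{lem:pinch} applies. Let $\cL_0$ be the bundle of the divisor $x^p=0$. Then $\Omega(\cL_0)=\langle x^p,x^{2p}\rangle$. A generic arc imposes only one condition on this space, so the left hand side of \eqref{F2} is $1$. The right hand side is $\max\{2-2,\,0-1,\,0\}=0$.
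\end{example}

\begin{example}\label{ex:skew}
{\bf (Non-planar curves)} This example works in any characteristic. It is based on the well-known singularity of skew-symmetric $3\times3$ matrices, which disappears for non-commuting entries; see \cite{FR}.

Let $\gamma=3$ and $A=k[y,z]/(y,z)^2$, with maximal ideal $I$. Write $A^*=I^\perp\oplus k^2$. The line $I^\perp$ is the socle, and $IA^*=I^\perp$. Let $H=k^6$ have coordinates $u_1,u_2,u_3$ and $v_{ij}=v_{ji}$ for $i\ne j$. Embed $H$ in $(k^2[x]_{<2})^3$ by the three maps $\rho_i=(v_{ij}-xu_j)_{j\ne i}$, and take
\[
V=(I^\perp[x]_{<2})^3\oplus H,\qquad\dim V=12.
\]

Consider generic arcs with centres $c_1,c_2,c_3$. The vector given by $u_j=c_j$, $v_{ij}=c_ic_j$ evaluates to zero modulo $I^\perp$. So the evaluation has rank at most $3+5$, that is, $d_Z(l')\le8$.

For a subspace $H'\subset H$, let $\rk_iH'$ be the rank of $\rho_i(H')$ over $k(x)$. We claim that $\dim H'\le\sum_i\rk_iH'$. In $\rho_i$ replace $x$ by the $2\times2$ matrix $X_i$, where
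\[
X_1=\begin{pmatrix}1&0\\0&1\end{pmatrix},\qquad X_2=\begin{pmatrix}0&1\\0&0\end{pmatrix},\qquad X_3=\begin{pmatrix}0&0\\1&0\end{pmatrix}.
\]
The resulting linear map on $H\otimes k^2$ is injective. Indeed, the equations $v_{ij}=X_iu_j=X_ju_i$ give $u_j=X_ju_1$ and $[X_2,X_3]u_1=0$, and this commutator is invertible. A matrix of rank $n$ over $k[x]$ factors through $k[x]^n$. So on $H'\otimes k^2$ the map has rank at most $2\sum\rk_iH'$, and the claim follows.

Now let $U\subset V$ have projection $H'$ in $H$, and suppose that $U$ is non-zero on exactly $n$ components. Then $\dim U\le2n+\dim H'$. A non-zero submodule of $A^*\otimes k(x)$ contains the socle, so $(l',U)=n+\sum\rk_iH'$. Hence $\dim U-(l',U)\le3$, and Lemma \ref{lem:easy} gives $\bar d_Z(l')\ge9$.
\end{example}

\begin{proof}[Proof of Theorem \ref{C}]
The conditions are sufficient by Theorems \ref{A} and \ref{B} and Remark \ref{rem:reduced}. An algebra which is not of the form $k[y]/(y^r)$ surjects onto $k[y,z]/(y,z)^2$. So the conditions are necessary by Examples \ref{ex:sharp}--\ref{ex:skew} and Remark \ref{rem:thick}.
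\end{proof}

\begin{example}\label{ex:ratio}
{\bf (Unbounded ratio)} Let $A_0$ be the local algebra of dimension $n$ whose maximal ideal has square zero. Let $A=A_0\oplus I$ be its trivial square-zero extension by $I=(A_0^*)^n$. Then $A^*=I^\perp\oplus A_0^n$. Take $\gamma=1$ and
\[
V=I^\perp[x]_{<n}\oplus k^n[x]_{<n},\qquad\text{where }k^n\subset A_0^n.
\]
Any element of $A_0$ generates a subalgebra of dimension at most $2$. Hence $d_Z(l')\le n+2n$.

Suppose that the projection $U'$ of $U\subset V$ to the second summand has rank $m$ over $k(x)$. Then $(l',U)\ge nm\ge\dim U'$, so $\dim(V/U)+(l',U)\ge n^2$. Thus $d_Z(l')\le3n$, while $\bar d_Z(l')\ge n^2$.
\end{example}

\section{The higher rank version of the formula}

\subsection{The setup}\label{ss:setupN}
We prove Theorem \ref{D}. The inequality $h_N\ge\mu_N$ is in Lemma \ref{lem:easy}, so we have to construct effective bundles with small $h^1$. Put $V=\Omega(\cF)$, $m=\dim V$ and $\ell=\max_v\ell_v(\cF)$. We may assume that $\ell\ge1$.

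Take disjoint effective Cartier divisors $D_i$, $a_v$ of them supported in each $B_v$ and of degree one on $E_v$. Take also surjections $\lambda_i=(\lambda_{i1},\dots,\lambda_{iN}):\cO_Z^N\to\cO_{D_i}$. Their common kernel is locally of the form $\cO(-D_i)\oplus\cO^{N-1}$. Its dual $\cE$ is an effective bundle of class $l'$, and
\begin{equation}\label{eq:kerN}
\Omega(\cF\otimes\cE)=\Big\{w\in V^N:\ \sum_j\lambda_{ij}w_j|_{D_i}=0\ \text{ for all }i\Big\}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{D}(c)]
Apply Lemma \ref{lem:tech}(b) to the space $V^N$, with $a_v$ copies of the variety $B_v\times\mathbb A^{N-1}$ and of the map $w\mapsto w_1+\sum_{j\ge2}\xi_jw_j$. Here the $\xi_j$ are the coordinates of $\mathbb A^{N-1}$. An arc in this variety is a pair $(D_i,\lambda_i)$ with $\lambda_{i1}=1$, and $K$ is the space \eqref{eq:kerN}. As in \ref{p:setup}, $\sigma$ defines a cycle $Z_1=Z-\sum\sigma_vE_v$, and $(V^N)(\sigma)=(V_{Z_1})^N$. So $\dim K=Nh^1(Z_1,\cF)-(l',Z_1)\le\mu_N(\cF,l')$.
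\end{proof}

For an arbitrary curve we use the divisors $D_c=\pi_v^{-1}(c)$, $c\in B_v$. Shrink $B_v$ so that $\pi_{v*}\cO_{Z_v}$ and $\pi_{v*}\cF^\vee$ are free, and fix bases. The pairs $(c,\lambda)$, where $\lambda:\cO_Z^N\to\cO_{D_c}$ is a surjection up to a unit, form a smooth irreducible variety $\Pi_v$. It is covered by the $N$ charts $\{\lambda_j=1\}\simeq B_v\times\mathbb A^{r_v(N-1)}$.

Let $\kappa$ be the generic dimension of the right hand side of \eqref{eq:kerN} over $\Pi=\prod\Pi_v^{a_v}$. Then $h_N(\cF,l')\le\kappa$.

\subsection{The dimension count}
The next lemma proves Theorem \ref{D}(a).

\begin{lemma}\label{lem:count}
$\kappa\le\mu_N(\cF,l')+\ell m^2/4$.
\end{lemma}
\begin{proof}
Over a dense open subset of $\Pi$ the spaces \eqref{eq:kerN} form a vector bundle. Let $(w,(c_i,\lambda_i)_i)$ be the generic point of its total space. Its field of definition has transcendence degree $\dim\Pi+\kappa$ over $k$.

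Let $U$ be the span of $w_1,\dots,w_N$, and put $u=\dim U$. As a point of a Grassmannian, $U$ is defined over a subfield $k(U)\subset k(w)$ of transcendence degree $\tau\le u(m-u)\le m^2/4$. The field $k(w)$ has transcendence degree at most $Nu$ over $k(U)$. Specializing $w$ to a generic $k$--point preserves $u$ and the numbers $\ell_v(U)$. So Lemma \ref{lem:easy} gives $Nu-(l',U)\le\mu_N(\cF,l')$.

For a point $c$ of $B_v$, consider the dimension of the $\cO_{D_c}$--module generated by $U|_{D_c}$. It is the rank at $c$ of a matrix of functions on $B_v$, defined over $k(U)$, whose generic rank is $\ell_v(U)$. Call $i$ \emph{special} if this rank drops at $c_i$. In that case $c_i$ is algebraic over $k(U)$. But the $c_i$ are algebraically independent over $k$. Hence there are at most $\tau$ special indices.

We now bound the transcendence degree of $(c_i,\lambda_i)$ over $k(w)$. If $i$ is special, it is at most $\dim\Pi_v-1$, hence at most $\dim\Pi_v-\ell_v(U)+\ell-1$. If $i$ is not special, use the chart $\lambda_{i1}=1$. On $D_{c_i}$ we have $\sum_{j\ge2}\lambda_{ij}w_j=-w_1$, so $w_2,\dots,w_N$ already generate the module in question. Thus $\lambda_i$ satisfies an affine linear system of rank $\ell_v(U)$ over $k(w,c_i)$, and the transcendence degree is at most $\dim\Pi_v-\ell_v(U)$.

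Adding these contributions, we obtain
\[
\dim\Pi+\kappa\le\tau+Nu+\dim\Pi-(l',U)+\tau(\ell-1).
\]
Hence $\kappa\le\mu_N(\cF,l')+\ell\tau$.
\end{proof}

\subsection{Divisibility}

\begin{lemma}\label{lem:div}
If all the $a_v$ are divisible by $N$, then so is $\kappa$.
\end{lemma}
\begin{proof}
Divide the indices $i$ belonging to each $E_v$ into blocks of size $N$, and number the members of each block by $\Z/N$. For a member numbered $n$ use the chart $\lambda_{in}=1$. Let $S$ be the coordinate ring of the product of these charts; it is a regular domain. The equations in \eqref{eq:kerN} make sense whether or not the $c_i$ are distinct. They define a map of free modules $V^N\otimes S\to\bigoplus_iG_i$, where $G_i$ is the pullback of $\pi_{v*}\cF^\vee$ by $c_i$. The kernel $\mathcal K$ of this map has rank $\kappa$.

Let $\epsilon_1,\dots,\epsilon_N$ be the standard basis of $\Z^N$. Give the $j$-th copy of $V$ degree $\epsilon_j$, and the functions of the $c_i$ degree $0$. For a member $i$ numbered $n$, give the coordinates of $\lambda_{ij}$ degree $\epsilon_j-\epsilon_n$, and the basis of $G_i$ degree $\epsilon_n$. The map is then homogeneous. So $\mathcal K$ is graded, with all degrees in
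\[
\Lambda=\{\delta\in\Z^N:\ \delta_1+\dots+\delta_N=1\}.
\]

Choose one point in each $B_v$. Let $\mathfrak o\subset S$ be the ideal of the point at which each $c_i$ is the chosen point and all coordinates of non-zero degree vanish. This ideal is homogeneous. So the spaces $\mathrm{Tor}^S_q(\mathcal K,S/\mathfrak o)$ are finite dimensional and graded, with degrees in $\Lambda$.

The simultaneous cyclic shift of the index $j$ and of the members of each block preserves $S$, $\mathfrak o$ and $\mathcal K$. It shifts the degrees cyclically. The group $\Z/N$ acts freely on $\Lambda$, because the order of the stabilizer of a vector divides the sum of its coordinates. Therefore each $\mathrm{Tor}$ space has dimension divisible by $N$. Since $S$ is regular, $\kappa=\sum_q(-1)^q\dim\mathrm{Tor}^S_q(\mathcal K,S/\mathfrak o)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{D}(b)]
By definition $\mu_N(\cF,Nl')=N\mu_1(\cF,l')$. For the class $Nl'$, Lemmas \ref{lem:easy} and \ref{lem:count} give
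\[
N\mu_1(\cF,l')\le h_N(\cF,Nl')\le\kappa\le N\mu_1(\cF,l')+C(\cF).
\]
By Lemma \ref{lem:div}, $\kappa$ is divisible by $N$. So $\kappa=N\mu_1(\cF,l')$ as soon as $N>C(\cF)$.
\end{proof}

\section{Appendix. The proof of the technical lemma}\label{s:app}

\subsection{}
We prove Lemma \ref{lem:tech}, with the notation of \ref{ss:arcs}.

\begin{proof}
(a) For $h\in k[B_i]$ we have $\partial_{ij}(\phi_i^*h)=y^j\phi_i^*(\partial h/\partial x)$, since both sides are derivations in $h$ which agree on the \'etale coordinates. Hence, for $w\in V_\K$,
\begin{equation}\label{eq:chain}
\partial_{ij}(\ev\,w)=\ev(\partial_{ij}w)+y^j\theta_i(w),
\end{equation}
where the last term lies in the summand $T_i$.

Let $w\in K^+$. The derivations preserve $T(\sigma)$, so the left hand side of \eqref{eq:chain} lies in $T(\sigma)\subset J$. Therefore $y^j\theta_i(w)\in J$ for all $j$. In other words, $J$ contains the ideal of $T_i$ generated by $\theta_i(w)$. By the minimality of $\sigma$ we get $\theta_i(w)\in y^{\sigma_i}T_i$. Now \eqref{eq:chain} shows that $\ev(\partial_{ij}w)\in T(\sigma)$, that is, $\partial_{ij}w\in K^+$.

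(b) Fix a basis of $V$, and take the basis of $K^+$ in reduced echelon form. A derivative of one of its vectors lies in $K^+$ and has zeros in all pivot positions, so it is zero. In characteristic zero, an element of $\K$ killed by all the $\partial_{ij}$ belongs to $k$. Hence $K^+=U_\K$ for a subspace $U\subset V$.

For $w\in V$, the elements $\rho_iw$ and $\ev_i(w)$ have the same order in $y$, because a non-zero function on $B_i$ does not vanish at the generic point. Thus $U=V(\sigma)$. Finally, $\ev$ maps $K^+$ onto $T(\sigma)$ with kernel $K$, which gives the formula for $\dim K$.
\end{proof}

\end{document}
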